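\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\def\al{\alpha}\def\bb{\beta}\def\Ga{\Gamma}\def\ga{\gamma}
\def\Om{\Omega}\def\ka{\kappa}\def\la{\lambda}\def\ep{\epsilon}
\def\R{\mathbb R}\def\one{\mathbf 1}\def\wt{\widetilde}\def\wh{\widehat}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}

\begin{document}
\title{Permanental vectors in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kogan and Marcus showed that the kernel of a permanental vector in $\R^3_+$
is equivalent to a covariance matrix or to the inverse of an $M$-matrix. We
prove this alternative in every dimension for irreducible kernels that have
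no cut, that is, no splitting with off diagonal blocks of rank one. From
dimension four on, cuts do produce exceptions.

Allowing cuts, we determine the closure of the set of all kernels. It consists
of the matrices $\Ga$ for which $\det(I+\al\Ga)$ is positive on the orthant and
the component of $\{\al:\det(I+\al\Ga)>0\}$ containing the orthant is convex.
We also show that a permanental vector of index less than $1/2$ is infinitely
divisible, and we find all kernels and all indices up to dimension four.
\end{abstract}

\section{Introduction}\label{sec-1}

A random variable $\theta$ in $\R^n_+$ is a $\bb$-permanental vector, $\bb>0$,
if for some real $n\times n$ matrix $\Ga$
\begin{equation}\label{1.1}
E\,e^{-\al\cdot\theta}=P(\al)^{-\bb},\qquad
P(\al)=P_\Ga(\al):=\det(I+\al\Ga)>0,\qquad \al\in\R^n_+ .
\end{equation}
Here and below a vector is identified with the corresponding diagonal matrix.
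We then call $\Ga$ a $\bb$-kernel. A kernel is a matrix that is a $\bb$-kernel
for some $\bb$. The problem is to decide which matrices are kernels.
Vere-Jones \cite{VJ} gives a criterion, but it consists of infinitely many
inequalities of unbounded degree.

Say that $\Ga$ and $D\Ga D^{-1}$ are diagonally equivalent when $D$ is
diagonal and invertible. An $M$-matrix is an invertible matrix whose off
diagonal entries are nonpositive and whose inverse has nonnegative entries.
Kogan and Marcus \cite{KM} sort kernels into three classes.
\begin{enumerate}
\item $\Ga$ is diagonally equivalent to a symmetric positive semidefinite
matrix. Every such matrix is a $1/2$-kernel, that of a vector of Gaussian
squares.
\item $\Ga^{-1}$ is diagonally equivalent to an $M$-matrix. Every such matrix
is a $\bb$-kernel for all $\bb>0$; see \cite{EK} or \cite[Section 8]{KM}.
\item All other kernels.
\end{enumerate}
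Their main theorem is that class 3 is empty when $n=3$. (For reducible
matrices one has to identify kernels with the same polynomial $P$.) For $n>3$,
Eisenbaum \cite{E} proves that a permanental vector is infinitely divisible if
at most one $3\times3$ principal submatrix of its kernel is symmetrizable.
Eisenbaum and Maunoury \cite[Theorem 7.3]{EM} construct kernels in class 3.
Ding and Anantharam \cite{DA} report that these are the only known examples,
and list the characterization of kernels, for $\bb=1$, as an open problem.

Write $[n]=\{1,\dots,n\}$, let $\Ga[X,Y]$ be the submatrix with rows $X$ and
columns $Y$, and put $\Ga[X]=\Ga[X,X]$. A set $Y\subset[n]$ is a {\em cut} of
$\Ga$ if
\[
2\le |Y|\le n-2,\qquad \operatorname{rank}\Ga[Y,Y^c]\le1,\qquad
\operatorname{rank}\Ga[Y^c,Y]\le1 .
\]
This notion comes from the study of matrices with equal principal minors
\cite{L,CGGR}. When $P>0$ on $\R^n_+$, let $\Om=\Om(\Ga)$ be the connected
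component of $\{\al\in\R^n:P(\al)>0\}$ that contains $\R^n_+$. We say that
$\Ga$ is {\em convex} if $P>0$ on $\R^n_+$ and $\Om$ is a convex set.

\begin{theorem}\label{theo-1}
Let $\Ga$ be an irreducible real $n\times n$ matrix with no cut. The following
are equivalent: (i) $\Ga$ is a kernel; (ii) $\Ga$ is convex; (iii) $\Ga$ is in
class 1 or class 2.
\end{theorem}

A $3\times 3$ matrix has no cut, so for $n=3$ this is the theorem of Kogan and
Marcus. In contrast with \cite{E}, any number of submatrices may be
symmetrizable. Irreducibility is harmless, since $P$ is the product of the
polynomials of the irreducible diagonal blocks of $\Ga$. The hypothesis on
cuts cannot be dropped even for $n=4$; see Example \ref{ex-1}.

In the presence of cuts it is condition (ii) that governs existence. The next
theorem has no hypothesis on the matrix.

\begin{theorem}\label{theo-2}
For a real $n\times n$ matrix $\Ga$ the following are equivalent.
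\begin{itemize}
\item[(i)] $\Ga$ is convex.
\item[(ii)] For every $\ep>0$, $\Ga+\ep I$ is a $\bb$-kernel for all
sufficiently large $\bb$.
\item[(iii)] $\Ga$ is a limit of kernels.
\end{itemize}
\end{theorem}

Kogan and Marcus also ask which values of $\bb$ can occur for a given kernel.

\begin{theorem}\label{theo-3}
(a) In any dimension, a matrix that is a $\bb$-kernel for one $\bb<1/2$ is a
$\bb$-kernel for all $\bb>0$.

(b) If $n\le4$, then $\Ga$ is a kernel if and only if it is convex. In this
case the set of $\bb$ for which it is a $\bb$-kernel is $(0,\infty)$ or
$[1/2,\infty)$.
\end{theorem}

Two questions are not settled here. For matrices with cuts and $n\ge5$, we do
not know whether one can always take $\ep=0$ in Theorem \ref{theo-2}(ii), that
is, whether the set of kernels is closed. Our lower bound for $\bb$ depends on
$\ep$. Nor do we determine the possible values of $\bb>1/2$ when $n\ge5$.

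As in \cite{KM,E}, we repeatedly tilt one coordinate of $\theta$. What makes
the argument work in all dimensions is that we allow negative tilts, and treat
the resulting relations as identities between rational functions. Section
\ref{sec-2} collects the basic facts about $\Om$. Theorem \ref{theo-1} is
proved in Sections \ref{sec-3} and \ref{sec-4}, which correspond to the two
sign patterns in \cite{KM}. Section \ref{sec-5} describes $P$ along a cut, and
Section \ref{sec-6} proves Theorem \ref{theo-3}. Sections \ref{sec-7} and
\ref{sec-8} prove Theorem \ref{theo-2}. The last step there is a uniform saddle
point approximation, the method by which Wei \cite{W} answers a question of
Scott and Sokal \cite{SS} on hyperbolic polynomials. Wei's estimates rest on
the reality of the zeros along lines. This fails for $P$, and Proposition
\ref{prop-growth} takes its place.

\section{Preliminaries}\label{sec-2}

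A matrix is a $\bb$-kernel, or is convex, exactly when each of its irreducible
diagonal blocks is, and all our statements are trivial for $n=1$. So from now
on ``irreducible'' includes $n\ge2$. Principal submatrices, positive multiples
and limits of $\bb$-kernels are $\bb$-kernels, the last by the continuity
theorem for Laplace transforms. We write $\one=(1,\dots,1)$.

\begin{lemma}\label{lem-domain}
Every kernel is convex, and (\ref{1.1}) holds for all $\al\in\Om$.
\end{lemma}

\begin{proof}
Let $L(\al)=Ee^{-\al\cdot\theta}$ and let $U$ be the interior of
$\{L<\infty\}$. It is convex by H\"older's inequality. The function
$L^{-1/\bb}$ is analytic on $U$, so it equals $P$ there, and $U\subset\Om$. If
$U\ne\Om$, choose $a\in\Om\cap\partial U$. Since $L$ decreases in each
variable, $a+t\one\in U$ for $t>0$ and $L(a+t\one)=\infty$ for $t<0$. Thus
$t\mapsto L(a+t\one)$ is the Laplace transform of a positive measure on $\R_+$
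with abscissa of convergence $0$. By Landau's theorem
\cite[Chapter II, \S5]{Wi} such a transform is singular at $0$. But
$P(a+t\one)^{-\bb}$ is analytic at $t=0$.
\end{proof}

Put $G(\al)=\Ga(I+\al\Ga)^{-1}$. With $G=G(a)$ we have
\begin{equation}\label{2.1}
P(a+h)=P(a)\det(I+hG),\qquad G(a+h)=G(I+hG)^{-1},
\end{equation}
and in particular, for the coordinate vector $e_m$,
\begin{equation}\label{2.2}
G_{jk}(a+se_m)=G_{jk}-\tau G_{jm}G_{mk},\qquad \tau=\frac{s}{1+sG_{mm}} .
\end{equation}
By Lemma \ref{lem-domain} and exponential tilting, if $\Ga$ is a $\bb$-kernel
then so is $G(a)$ for every $a\in\Om$.

\begin{lemma}\label{lem-basic}
Let $\Ga$ be convex. Then $\Om+\R^n_+=\Om$. On $\Om$ the principal minors of
$G$ are nonnegative and $G_{jk}G_{kj}\ge0$. If $\Ga$ is also irreducible, no
entry of $G$ vanishes identically, and $G_{jj}>0$ on $\Om$.
\end{lemma}

\begin{proof}
An open convex set containing $\R^n_+$ is invariant under translation by
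$\R^n_+$. So $\det(I+t\one_SG)>0$ for $t\ge0$ and $S\subset[n]$, and the
coefficient $\det G[S]$ of $t^{|S|}$ is nonnegative.

Suppose $G_{jk}G_{kj}<0$ at $a\in\Om$. Then $d=\det G[\{j,k\}]>0$ and
\[
d\,P(a+se_j+te_k)/P(a)=(ds+G_{kk})(dt+G_{jj})+|G_{jk}G_{kj}| .
\]
The set of $(s,t)$ at which this is positive is connected and contains $0$.
It is therefore a plane section of $\Om$. But it is not convex.

Let $\Ga$ be irreducible, $j\ne k$, and let $j,l_1,\dots,l_m,k$ be a shortest
path from $j$ to $k$ in the directed graph of $\Ga$. In
$G=\Ga-\Ga\al\Ga+\cdots$ the coefficient of $\al_{l_1}\cdots\al_{l_m}$ in
$G_{jk}$ is $\pm\Ga_{jl_1}\cdots\Ga_{l_mk}\ne0$, because no other ordering of
these vertices is a path. Finally $\partial_kG_{jj}=-G_{jk}G_{kj}\le0$. If
$G_{jj}(a)=0$, then $G_{jj}=0$ on $a+\R^n_+$. So is $G_{jk}G_{kj}$, which lies
between $0$ and $G_{jj}G_{kk}$. This is impossible.
\end{proof}

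For convex irreducible $\Ga$, call $a\in\Om$ {\em generic} if $G(a)$ has no
zero entry. These points form a dense open subset of $\Om$, on which $G_{jk}$
and $G_{kj}$ have the same sign.

\begin{lemma}\label{lem-kappa}
Let $\ka\in(0,\infty)^n$ and $b_j(a)=a_j/(1+\ka_ja_j)$. If $\Ga$ is a
$\bb$-kernel, so is $\Ga+\ka$. If $\Ga$ is convex and irreducible, then
$\Ga+\ka$ is convex and invertible, and
\begin{gather}
\Om(\Ga+\ka)=\{a:\ 1+\ka_ja_j>0\text{ for all }j,\ \ b(a)\in\Om(\Ga)\},
\label{2.3}\\
(\Ga+\ka)^{-1}=\ka^{-1}-\ka^{-1}G(\ka^{-1})\ka^{-1}.\label{2.4}
\end{gather}
\end{lemma}

\begin{proof}
We have $P_{\Ga+\ka}(a)=P_\Ga(b(a))\prod_j(1+\ka_ja_j)$. The first assertion
follows, since $e^{-xb_j(a)}$ is a compound Poisson transform for each
$x\ge0$. Formula (\ref{2.4}) follows from $\Ga+\ka=\ka(I+\ka^{-1}\Ga)$.

Let $U$ be the right side of (\ref{2.3}). It is open, it contains $\R_+^n$,
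and $P_{\Ga+\ka}>0$ on it. It is convex because the $b_j$ are concave and
$\Om(\Ga)+\R^n_+=\Om(\Ga)$. For $a\in U$ we have $b(a)<\ka^{-1}$. Raising all
coordinates of $b(a)$ except the $j$-th to those of $\ka^{-1}$ gives
$1+(b_j-\ka_j^{-1})G_{jj}(\ka^{-1})>0$. So $b_j$ is bounded below on $U$.
Hence at a boundary point $a$ of $U$ all $1+\ka_ja_j$ are positive,
$b(a)\in\partial\Om(\Ga)$, and $P_{\Ga+\ka}(a)=0$. This proves (\ref{2.3}).
\end{proof}

\section{Matrices with a negative triple}\label{sec-3}

In this section and the next, $\Ga$ is convex and irreducible. A set
$\{i,j,k\}$ of three indices is {\em negative} if $G_{ij}G_{jk}G_{ki}<0$ at
some point of $\Om$. This then holds on an open set of generic points, and
does not depend on the order of $i,j,k$. The triple is {\em reversible} if
\[
G_{ij}G_{jk}G_{ki}=G_{ji}G_{kj}G_{ik}.
\]
In this section an equation in which no point is specified, such as this one,
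is an equation in the field of rational functions of $\al$. By (\ref{2.2}), a
polynomial relation among the entries of $G$ also holds among the entries
$G_{jk}-\tau G_{jm}G_{mk}$, identically in $\tau$.

\begin{lemma}\label{lem-neg}
A negative triple is reversible.
\end{lemma}

\begin{proof}
Let $a$ be generic with $G_{12}G_{23}G_{31}<0$ at $a$. By (\ref{2.1}),
$a+se_3\in\Om$ for all $s>-1/G_{33}$. The corresponding $\tau$ in (\ref{2.2})
takes every negative value. So, at $a$,
\[
(G_{12}-\tau G_{13}G_{32})(G_{21}-\tau G_{23}G_{31})\ge0
\qquad\text{for all }\tau<0 .
\]
Each factor has a negative root, so the two roots are equal. This is the
required identity at $a$. It holds on an open set, and hence everywhere.
\end{proof}

For distinct $i,j,e$ put $\col_{ij}(e)=G_{ie}/G_{je}$ and
$\row_{ij}(e)=G_{ei}/G_{ej}$. Note that
\begin{equation}\label{3.1}
\{i,j,e\}\text{ is reversible}\iff \row_{ij}(e)=\col_{ij}(e)\,G_{ji}/G_{ij}.
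\end{equation}
The next lemma is a form of the rank-one extension property of \cite{A}.

\begin{lemma}\label{lem-cut}
If $Y\subset[n]\setminus\{i,j\}$ is a level set of both $\col_{ij}$ and
$\row_{ij}$, and $|Y|\ge2$, then $Y$ is a cut of $\Ga$.
\end{lemma}

\begin{proof}
Let $e\ne f$ be in $Y$ and let $m\notin Y\cup\{i,j\}$. Write
$G[\{i,j\},\{e,f\}]=xy^T$, $x'=(G_{im},G_{jm})^T$ and $y'=(G_{me},G_{mf})^T$.
Then
\[
0=\det(xy^T-\tau x'y'^T)=-\tau\det(x,x')\det(y,y').
\]
Since $m\notin Y$, $\det(x,x')\ne0$. Hence $y'$ is proportional to $y$. Thus
every row of $G[Y^c,Y]$ is proportional to row $i$. In the same way
$G[Y,Y^c]$ has rank one. Now set $\al=0$ in the $2\times2$ minors.
\end{proof}

\begin{proposition}\label{prop-neg}
If $\Ga$ has a negative triple and no cut, it is in class 1.
\end{proposition}

\begin{proof}
Suppose $\{i,j,k\}$ is reversible and $m$ is a fourth index. Put
$\rho_{st}=G_{sm}G_{mt}/G_{st}$. Then
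$(1-\tau\rho_{ij})(1-\tau\rho_{jk})(1-\tau\rho_{ki})
=(1-\tau\rho_{ji})(1-\tau\rho_{kj})(1-\tau\rho_{ik})$ identically in $\tau$.
(This cubic equation also appears in \cite{E}.) Therefore
\begin{equation}\label{3.2}
(\rho_{ij},\rho_{jk},\rho_{ki})\text{ is a rearrangement of }
(\rho_{ji},\rho_{kj},\rho_{ik}).
\end{equation}
Let $\{1,2,3\}$ be the negative triple.

{\em Step 1. If $\{i,j,k\}=\{1,2,3\}$ and $e>3$, then
$\col_{ij}(e)\ne\col_{ij}(k)$ and $\row_{ij}(e)\neq\row_{ij}(k)$.}
Suppose $\col_{ij}(e)=\col_{ij}(k)$, so that $G_{ie}=\la G_{ik}$ and
$G_{je}=\la G_{jk}$. At generic points $G_{ij}G_{je}G_{ei}$ has the sign of
$\la^2G_{ij}G_{jk}G_{ki}$. So $\{i,j,e\}$ is negative. Lemma \ref{lem-neg} and
(\ref{3.1}) give $\row_{ij}(e)=\row_{ij}(k)$. The converse implication is
proved in the same way. So the level sets of $\col_{ij}$ and $\row_{ij}$
through $k$ coincide. By Lemma \ref{lem-cut} they equal $\{k\}$.

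{\em Step 2. Every triple $\{1,2,e\}$ is reversible, and $\col_{12}$ is
injective.} Let $e>3$ and apply (\ref{3.2}) to $\{1,2,3\}$ and $m=e$. The
equation $\rho_{12}=\rho_{32}$ says that $\col_{13}(e)=\col_{13}(2)$, and
$\rho_{12}=\rho_{13}$ says that $\row_{23}(e)=\row_{23}(1)$. Step 1 excludes
both. So $\rho_{12}=\rho_{21}$, which says that $\{1,2,e\}$ is reversible. By
(\ref{3.1}), $\col_{12}$ and $\row_{12}$ now have the same level sets. By
Lemma \ref{lem-cut} these are single points.

{\em Step 3. Every triple containing $1$ is reversible.} Let $e,f\ge3$ be
distinct and apply (\ref{3.2}) to $\{1,2,e\}$ and $m=f$. By Step 2,
$\rho_{12}=\rho_{21}$. So $\rho_{1e}$ equals $\rho_{2e}$ or $\rho_{e1}$. The
first would give $\col_{12}(e)=\col_{12}(f)$. The second says that
$\{1,e,f\}$ is reversible.

Fix a generic $a$ and let $D_{jj}=(G_{1j}(a)/G_{j1}(a))^{1/2}$. By Step 3,
$DG(a)D^{-1}$ is symmetric. Since $\Ga=G(a)(I-aG(a))^{-1}$, so is
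$D\Ga D^{-1}$. Its principal minors are nonnegative by Lemma \ref{lem-basic}.
\end{proof}

\section{Matrices with no negative triple}\label{sec-4}

\begin{proposition}\label{prop-pos}
If $\Ga$ has no negative triple, it is a $\bb$-kernel for all $\bb>0$. If in
addition it has no cut, it is in class 1 or class 2.
\end{proposition}

\begin{proof}
Let $a$ be generic and $\sigma_j=\operatorname{sign}G_{1j}(a)$. Since no
triple is negative, $\sigma G(a)\sigma$ has positive entries. This property
persists when a coordinate $a_m$ increases. Indeed, $\tau$ in (\ref{2.2}) then
runs through $[0,1/G_{mm})$. The diagonal stays positive, and row and column
$m$ are multiplied by $1-\tau G_{mm}>0$. Any other entry
$\sigma_j\sigma_kG_{jk}$ stays nonnegative because $\{j,k,m\}$ is not
negative. Being strictly decreasing in $\tau$, it stays positive.

Thus $\sigma G\sigma$ is positive on $a+\R^n_+$. Let $a\to0$ through generic
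points with a common $\sigma$. Replacing $\Ga$ by $\sigma\Ga\sigma$, we obtain
\begin{equation}\label{4.1}
G_{jk}(h)\ge0\qquad\text{for all }j,k\text{ and all }h\in\R^n_+ .
\end{equation}
By (\ref{2.4}), $(\Ga+\ep I)^{-1}$ is an $M$-matrix. Letting $\ep\to0$ shows
that $\Ga$ is a $\bb$-kernel for all $\bb$, and that it is in class 2 if it is
invertible.

Let $\Ga$ be singular, and let $S$ be a minimal set with $\det\Ga[S]=0$. By
Lemma \ref{lem-basic}, $|S|\ge2$. For $R\subsetneq S$ and $j,k\notin R$, taking
$h=t\one_R$ in (\ref{4.1}) and letting $t\to\infty$ gives
\begin{equation}\label{4.2}
\Ga_{jk}-\Ga[j,R]\,\Ga[R]^{-1}\,\Ga[R,k]\ge0 .
\end{equation}
The adjugate $M$ of $\Ga[S]$ has rank one and positive diagonal. For $j\ne k$,
$M_{jk}$ is $-\det\Ga[R]$ times the left side of (\ref{4.2}), with
$R=S\setminus\{j,k\}$. So $M_{jk}\le0$. As
$M_{ij}M_{jk}M_{ki}=M_{ii}M_{jj}M_{kk}>0$, the set $S$ has only two elements
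$j,k$. For $l\notin S$, two applications of (\ref{4.2}) give
\[
\Ga_{jl}\ge\frac{\Ga_{jk}\Ga_{kl}}{\Ga_{kk}}
\ge\frac{\Ga_{jk}\Ga_{kj}}{\Ga_{kk}\Ga_{jj}}\,\Ga_{jl}=\Ga_{jl}.
\]
So row $j$ is $\Ga_{jk}/\Ga_{kk}$ times row $k$. Likewise column $j$ is
$\Ga_{kj}/\Ga_{kk}$ times column $k$. If $n\ge4$, $S$ is a cut. If $n\le3$,
irreducibility makes all entries positive, and for $n=3$ we get
$\Ga_{jk}\Ga_{kl}\Ga_{lj}=\Ga_{kj}\Ga_{jl}\Ga_{lk}$. Then $\Ga$ is in class 1,
as at the end of Section \ref{sec-3}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theo-1}]
Lemma \ref{lem-domain} shows that (i) implies (ii). Propositions
\ref{prop-neg} and \ref{prop-pos} show that (ii) implies (iii). That (iii)
implies (i) was recalled in the Introduction.
\end{proof}

\section{Matrices with a cut}\label{sec-5}

Let $\Ga$ be convex and irreducible. Choose $\ka\in(0,\infty)^n$ such that
$\ka^{-1}$ is generic; such $\ka$ can be arbitrarily small. Put
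\begin{equation}\label{5.1}
A=(\Ga+\ka)^{-1}.
\end{equation}
By (\ref{2.4}), $A$ has no zero off diagonal entry. Recall that an invertible
matrix and its inverse have blocks $[Y,Y^c]$ of the same rank, so they have
the same cuts. For $S\subset[n]$ let $P_S(a)=\det(A[S]+a)$, $a\in\R^S$, and
let $\Om_S$ be the projection of $\Om(\Ga+\ka)$ to $\R^S$. We use the same
letter for a vector and its restrictions.

\begin{lemma}\label{lem-minor}
For nonempty $S$, $P_S>0$ on $\Om_S$, the matrix $A[S]^{-1}$ is convex, and
$\Om(A[S]^{-1})=\Om_S$. The set $b(\Om_S)$ is also convex.
\end{lemma}

\begin{proof}
By (\ref{2.3}), $b(\Om_{[n]})=\Om(\Ga)\cap\{b<\ka^{-1}\}$. So $\Om_S$ and
$b(\Om_S)$ are projections of convex sets. It remains to show that $\Om_S$ is a
component of $\{P_S>0\}$. This is clear for $S=[n]$, as $\det A>0$. Assume it
for $S=X\cup\{k\}$, where $k\notin X\ne\emptyset$. By Lemma \ref{lem-basic},
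$P_X/P_S=((A[S]+a)^{-1})_{kk}>0$ on $\Om_S$. So $\Om_X$ lies in a component $U$
of $\{P_X>0\}$. Write $P_S=P_X\cdot(a_k+\varphi)$, where $\varphi$ does not
depend on $a_k$. The set $\{a:a|_X\in U,\ a_k>-\varphi\}$ is connected, it
contains $\Om_S$, and $P_S>0$ on it. So it equals $\Om_S$, and $U=\Om_X$.
\end{proof}

In particular $A[S]+a$ has positive principal minors for $a\in\Om_S$. So it is
positive definite if it is symmetric, and it is an $M$-matrix if its off
diagonal entries are nonpositive \cite[Chapter 6]{BP}.

A {\em split} is a partition $S=X\cup Y$ into nonempty sets together with
factorizations
\[
A[X,Y]=-u_Xv_Y^T,\qquad A[Y,X]=-u_Yv_X^T .
\]
Every cut of $A[S]$ gives a split, and so does every partition with $|Y|=1$.
The inequality $G_{jk}G_{kj}\ge0$ for $G=(A+t\one)^{-1}$, $t\to\infty$, gives
$A_{jk}A_{kj}>0$. So, changing the signs of $u_X$ and $v_Y$ if necessary, we
always take $u_jv_j>0$ for all $j\in S$. Define
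\[
f_X(a)=v_X^T(A[X]+a)^{-1}u_X,\quad r_X=(A[X]+a)^{-1}u_X,\quad
l_X=(A[X]+a)^{-T}v_X,
\]
and likewise for $Y$. Write $B_j=A_{jj}+a_j$. Then $\partial_jf_X=-r_jl_j$,
and Schur complements give
\begin{equation}\label{5.2}
P_S=P_XP_Y(1-f_Xf_Y),\qquad
(A[S]+a)^{-1}[X,Y]=\frac{r_Xl_Y^T}{1-f_Xf_Y},
\end{equation}
and the same with $X$ and $Y$ interchanged.

\begin{lemma}\label{lem-split}
On $\Om_X$ we have $r_jl_j\ge0$ and $f_X\ge u_jv_j/B_j>0$ for every $j\in X$.
Moreover $\Om_S=\{a\in\Om_X\times\Om_Y:f_Xf_Y<1\}$.
\end{lemma}

\begin{proof}
Let $a\in\Om_X$. For large $t$, $(a,t\one)\in\Om_S$ and
$r_kl_k\sim u_kv_k/t^2>0$ for $k\in Y$. Lemma \ref{lem-basic} and (\ref{5.2})
give $r_jl_j\ge0$. So $f_X$ decreases in each variable. Sending all variables
but $a_j$ to infinity gives the lower bound. One inclusion in the last
assertion follows from (\ref{5.2}). For the other, if $f_Xf_Y<1$ at
$a\in\Om_X\times\Om_Y$, then $P_S>0$ on the ray $a+t\one$, $t\ge0$.
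\end{proof}

Call the side $Y$ of a split {\em simple} if $A[Y\cup\{j\}]$ has no cut for
some $j\in X$.

\begin{lemma}\label{lem-simple}
A cut $Y$ of $A[S]$ of least size is simple. If $Y$ is simple, then after a
diagonal equivalence on $Y$, which does not change $P_Y$, $f_Y$ or the
products $r_kl_k$, one of the following holds.
\begin{itemize}
\item[(S)] $A[Y]$ is symmetric and $u_Y=v_Y$.
\item[(M)] $A[Y]$ is an $M$-matrix, and $u_Y$ and $v_Y$ have positive entries.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $A[Y\cup\{j\}]$ has a cut $Y_1$. Passing to the complement we may
assume $j\notin Y_1$, so that $Y_1\subsetneq Y$. The columns of $A[Y_1,X]$ are
multiples of $A[Y_1,j]$, and the rows of $A[X,Y_1]$ are multiples of
$A[j,Y_1]$. So $Y_1$ is a smaller cut of $A[S]$.

If $Y$ is simple, Theorem \ref{theo-1} and Lemma \ref{lem-minor} show that a
diagonal equivalence on $Y$ makes $A[Y\cup\{j\}]$ symmetric or an $M$-matrix.
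Since $u_jv_j>0$, a further scalar equivalence on $Y$ gives (S) or (M).
\end{proof}

\section{The values of $\bb$}\label{sec-6}

\begin{proof}[\bf Proof of Theorem \ref{theo-3}]
We may assume that $\Ga$ is irreducible.

(a) By Proposition \ref{prop-pos} it suffices to show that a $\bb$-kernel with
a negative triple has $\bb\ge1/2$. We reduce this to the classical restriction
on the shape parameter of a $2\times2$ Wishart distribution; compare
\cite{SS}. By Lemma \ref{lem-neg}, a principal submatrix of some $G(a)$ is
diagonally equivalent to a symmetric positive semidefinite $3\times3$
matrix $\Sigma$ with negative off diagonal entries. It is a $\bb$-kernel.

There is then a symmetric positive semidefinite $\bb$-kernel $\Pi$ of rank two
with a null vector $w$ whose entries are positive. If $\Sigma$ is singular,
take $\Pi=\Sigma$ and use the Perron--Frobenius theorem. Otherwise
$\Sigma^{-1}$ has positive entries, and we can choose a positive $w$ such that
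$ww^T-\Sigma^{-1}$ is diagonal. The segment from $\Sigma^{-1}$ to
$ww^T+\ep I$ consists of positive definite matrices, so
$ww^T+\ep I-\Sigma^{-1}\in\Om(\Sigma)$. Hence $\ep(ww^T+\ep I)^{-1}$ is a
$\bb$-kernel. Let $\Pi$ be its limit as $\ep\to0$, the projection on $w^\perp$.

Write $\Pi_{jk}=z_j\cdot z_k$ with $z_j\in\R^2$. Since $\sum w_jz_j=0$, no two
$z_j$ are parallel, and the $z_jz_j^T$ form a basis of the symmetric
$2\times2$ matrices. Let $\theta$ have kernel $\Pi$ and define a random
symmetric matrix $Z$ by $z_j^TZz_j=\theta_j$. By Lemma \ref{lem-domain},
\[
E\,e^{-\operatorname{tr}(MZ)}=\det(I+M)^{-\bb}
\]
for all symmetric $M$ with $I+M$ positive definite. Taking $M=txx^T$,
$t\to\infty$, shows that $Z$ is almost surely positive semidefinite. Expanding
at $M=0$ gives $EZ_{11}Z_{22}=\bb^2$ and $EZ_{12}^2=\bb/2$. So
$0\le E\det Z=\bb(\bb-1/2)$.

(b) By (a) and Lemma \ref{lem-domain} it suffices to show that a convex $\Ga$
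is a $\bb$-kernel for every $\bb\ge1/2$. Royen \cite[Theorem 2]{R} proves that
a symmetric positive definite $n\times n$ matrix is a $\bb$-kernel if $2\bb$ is
an integer or exceeds $\lfloor (n-1)/2\rfloor$. For $n\le 4$ this covers all
$\bb\ge1/2$, and the semidefinite case follows by taking limits. With Theorem
\ref{theo-1}, this settles matrices with no cut.

Now let $n=4$ and let $Y$ be a cut, with complement $X$. Since we can let
$\ka\to0$, it is enough to treat $A^{-1}$, with $A$ as in (\ref{5.1}). Both
sides of the split are simple. On $\R^4_+$, by (\ref{5.2}),
\begin{equation}\label{6.1}
P_{[4]}^{-\bb}=\sum_{m\ge0}\binom{\bb+m-1}{m}
\big(P_X^{-\bb}f_X^m\big)\big(P_Y^{-\bb}f_Y^m\big).
\end{equation}
We show that each factor is the Laplace transform of a positive measure on
$\R^2_+$. In case (M), $P_Y^{-\bb}$ is such a transform. So is $f_Y$, whose
Neumann series is a power series in the $1/B_k$ with nonnegative coefficients.
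In case (S), let $s_{11},s_{12},s_{22}$ be the entries of $A[Y]+a$ in an
orthonormal basis whose second vector is parallel to $u_Y$. Up to positive
constants, $P_Y^{-\bb}f_Y^m$ equals
$s_{11}^{-\bb}(s_{22}-s_{12}^2/s_{11})^{-\bb-m}$, and hence equals
\[
s_{11}^{1/2-\bb}\int_0^\infty\!\!\int_{\R}t^{\bb+m-1}
e^{-(s_{11}x^2+2s_{12}x\sqrt t+s_{22}t)}\,dx\,dt .
\]
Both $s_{11}$ and the expression in the exponent have the form
$\xi^T(A[Y]+a)\xi$ with $\xi$ real. They are thus affine in $a$ with
nonnegative coefficients. Since $\bb\ge1/2$, the claim follows.
\end{proof}

\begin{example}\label{ex-1}
That class 3 is not empty is due to \cite{EM}. Here is an irreducible example
in the lowest possible dimension. Let
\[
A=\begin{pmatrix}5&1&-1&-1\\1&5&-1&-1\\-1&-1&5&-1\\-1&-1&-2&5\end{pmatrix}.
\]
With $u=v=\one$, the side $X=\{1,2\}$ has the form (S), the side $Y=\{3,4\}$
has the form (M), and $f_X(0)f_Y(0)=\frac13\cdot\frac{13}{23}<1$. By
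(\ref{6.1}), $A^{-1}$ is a $\bb$-kernel for all $\bb\ge1/2$. It is not in
class 1, since $A_{13}A_{34}A_{41}\ne A_{14}A_{43}A_{31}$. It is not in class
2, since $A_{12}A_{23}A_{31}>0$.
\end{example}

\section{Estimates at complex arguments}\label{sec-7}

We keep the notation of Section \ref{sec-5}, with $A$ given by (\ref{5.1}).
From now on $i=\sqrt{-1}$. Positive constants $C$, $\delta$, $N$ depend only
on $A$ and $\ka$. For $a\in\Om_S$ and $y\in\R^S$ define the polynomial
\[
p_S(t)=P_S(a+ty)/P_S(a),\qquad p_\emptyset=1 .
\]
The aim of this section is to show that its single value $p_S(i)$ controls all
its coefficients.

Consider a split. Call $a\in\Om_X$ {\em regular} if $r_jl_j>0$ for all
$j\in X$. Regular points are dense. At such a point put
$\mu_j=\ka_j/(1+\ka_ja_j)>0$ and
\[
c_X=\inf_h\frac{f_X\cdot\frac12D^2f_X(h,h)}{(Df_X(h))^2},\qquad
\wt c_X=\inf_h\frac{f_X\cdot\big(\frac12D^2f_X(h,h)
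-\sum_{j}\mu_jr_jl_jh_j^2\big)}{(Df_X(h))^2},
\]
where $h\in\R^X$ and $Df_X(h)\ne0$. Clearly $c_X\ge\wt c_X$. For a side with
one element $k$ we have $f_{\{k\}}=u_kv_k/B_k$, $c_{\{k\}}=1$ and
$\wt c_{\{k\}}=1-\mu_kB_k$. Note also that
\begin{equation}\label{7.1}
1/\mu_j=B_j+\ka_j^{-1}-A_{jj}\le C(1+B_j).
\end{equation}

\begin{lemma}\label{lem-disc}
(a) At a pair of regular points of $\Om_X$ and $\Om_Y$ with $f_Xf_Y=1$, we have
$\wt c_X+\wt c_Y\ge1$.

(b) At a regular point, $c_X\ge f_X/(C(1+f_X))>0$.

(c) Let $a\in\Om_X$ be regular, $\re\zeta_j\ge0$ for all $j$, and
$P_X(a+\zeta)\ne0$. Then $w=1-f_X(a+\zeta)/f_X(a)$ satisfies
$\re w\ge c_X|w|^2$.
\end{lemma}

\begin{proof}
(a) Take directions $h_X$ and $h_Y$, scaled so that $Df_X(h_X)=-f_X$ and
$Df_Y(h_Y)=f_Y$. Let $Q_X$ and $Q_Y$ be the corresponding quotients in the
definitions of $\wt c_X$ and $\wt c_Y$. Let $a(s)$ be the curve through $a$
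with velocity $h=(h_X,h_Y)$ for which $b(a(s))$ is affine in $s$. Then
$a_j(s)=a_j+sh_j+s^2\mu_jh_j^2+O(s^3)$, so along this curve
\[
f_Xf_Y=(1-s+Q_Xs^2)(1+s+Q_Ys^2)+O(s^3)=1+(Q_X+Q_Y-1)s^2+O(s^3).
\]
The gradient of $f_Xf_Y$ at $a$ is not zero. By Lemmas \ref{lem-minor} and
\ref{lem-split}, $b(a)$ is a smooth boundary point of the open convex set
$b(\Om_S)$, and the line $b(a(s))$ is tangent there. So the line misses
$b(\Om_S)$, and $Q_X+Q_Y\ge1$.

(b) Take $k\in Y$ and apply (a) to the split $X\cup\{k\}$, with $a_k$ chosen so
that $B_k=u_kv_kf_X$. This gives $c_X\ge\mu_kB_k$. Now use (\ref{7.1}).

(c) After a diagonal equivalence on $X$ we have $r=l$. Let $G=(A[X]+a)^{-1}$.
With $z_j=h_jr_j$ we have $Df_X(h)=-r^Tz$ and $\frac12D^2f_X(h,h)=z^TGz$.
Therefore $\re z^*Gz\ge c_X|r^Tz|^2/f_X$ for all real $z$, and hence for all
complex $z$. Now take $x=(A[X]+a+\zeta)^{-1}u_X$ and $z_j=\zeta_jx_j$. Then
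$x=r-Gz$, so $w=r^Tz/f_X$, and
\[
0\le\sum_j|x_j|^2\re\zeta_j=\re z^*x=\re r^Tz-\re z^*Gz
\le f_X\cdot(\re w-c_X|w|^2).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-ridge}
If $S=X\cup\{k\}$, $k\notin X$, then $p_S(i)=p_X(i)(1+\omega)$ with
$\re\omega\ge0$. Consequently $|p_S(i)|\ge|p_R(i)|\ge1$ for all $R\subset S$,
and $P_S$ has no zero in $\Om_S+i\R^S$.
\end{lemma}

\begin{proof}
We use induction on $|S|$, the case $X=\emptyset$ being clear. By (\ref{5.2}),
$P_S=P_X\cdot(B_k-u_kv_kf_X)$. By Lemma \ref{lem-disc} and continuity,
$\re f_X(a+iy)\le f_X(a)$.
\end{proof}

The next lemma is where we profit from the added diagonal $\ka$.

\begin{lemma}\label{lem-slack}
(a) $|f_X(a+iy)|\le Cf_X(a)$ for all $a\in\Om_X$ and $y\in\R^X$.

(b) If $Y$ is simple, then $c_X+c_Y\ge1+\delta$ at every pair of regular points
with $f_Xf_Y=1$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality applied to $Df_X(h)=-\sum r_jl_jh_j$,
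\begin{equation}\label{7.2}
\sum_{j\in X}r_jl_j/\mu_j\le Cf_X\qquad\text{implies}\qquad
c_X\ge\wt c_X+1/C .
\end{equation}
If all $B_j$, $j\in X$, are large enough, the Neumann series about the
diagonal gives
\begin{equation}\label{7.3}
|r_j|+|l_j|\le C/B_j,\qquad |f_X(a+iy)|\le C\sum_{j\in X}1/B_j .
\end{equation}
By Lemma \ref{lem-split}, $1/B_j\le Cf_X$. So there is a constant $f_0>0$ such
that $f_X\le f_0$ implies (\ref{7.3}). It then also implies the bound in (a)
and, by (\ref{7.1}), the hypothesis in (\ref{7.2}). The same holds for $Y$.

(a) It remains to consider regular points with $f_X>f_0$. There Lemma
\ref{lem-disc} gives $|w|\le1/c_X\le C$.

(b) By Lemma \ref{lem-disc}(a) it suffices to bound $c_X-\wt c_X$ or
$c_Y-\wt c_Y$ from below. This has just been done if $f_X\le f_0$ or
$f_Y\le f_0$. So assume that $f_0<f_Y<1/f_0$.

In case (M), $r_Y$ and $l_Y$ are nonnegative, and $f_Y=v_Y^Tr_Y=u_Y^Tl_Y$. So
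they are bounded. So is $B_kr_k=u_k-\sum_{m\in Y\setminus\{k\}}A_{km}r_m$. By
(\ref{7.1}), the hypothesis in (\ref{7.2}) holds for $Y$.

In case (S), $G=(A[Y]+a)^{-1}$ is symmetric positive definite. With
$z_k=h_kr_k$ and $u=u_Y$, the quotient defining $c_Y$ is
$(u^TGu)(z^TGz)/(u^TGz)^2$. So $c_Y=1$, and the choice $z=u$ gives
$\wt c_Y\le1-\sum_k\mu_ku_k^2/f_Y$. Since $f_Y>f_0$, (\ref{7.3}) shows that
$B_k\le C$ for some $k\in Y$. By (\ref{7.1}), $\wt c_Y\le1-1/C$.
\end{proof}

\begin{proposition}\label{prop-growth}
For all $S$, $a\in\Om_S$ and $y\in\R^S$, the coefficients of $p_S$ are bounded
in modulus by $C|p_S(i)|^N$.
\end{proposition}

\begin{proof}
Put $T=|p_S(i)|\ge1$. In this proof $O(x)$ denotes a number, or a polynomial
with coefficients, of modulus at most $CT^Nx$. We use induction on $|S|$. The
case $|S|=1$ is clear.

{\em Case 1: $A[S]$ has no cut.} By Theorem \ref{theo-1} and Lemma
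\ref{lem-minor} we may assume that $B=A[S]+a$ is symmetric positive definite or
an $M$-matrix. In the first case $p_S(t)=\prod(1+t\la_j)$ with $\la_j$ real,
and so $|\la_j|\le T$.

In the second case we use the standard sector estimate for Markov chains with
cycles of bounded length. Let $d=B^{-1}\one$, $d'=B^{-T}\one$ and
$M=\operatorname{diag}(d')B\operatorname{diag}(d)$. This matrix has positive
row and column sums. Put $\nu_{jk}=-M_{jk}$ for $j\ne k$, and let $\nu_{j0}$
and $\nu_{0j}$ be the $j$-th row sum and column sum. Then $\nu$ is a
nonnegative circulation on $S\cup\{0\}$, so it is a positive combination of
simple cycles. With $x_0=0$,
\[
x^*Mx=\sum_{j\ne k}\nu_{jk}\,\bar x_j(x_j-x_k).
\]
If $\Delta_1,\Delta_2,\dots$ are the increments of $x$ around one cycle, its
contribution has real part $\frac12\sum|\Delta_m|^2$. The contribution is
unchanged when a constant is added to $x$, so its modulus is at most
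$(\sum|\Delta_m|)^2$. Hence $|x^*Mx|\le2(n+1)\re x^*Mx$. So
$M=\Sigma^{1/2}(I+iK)\Sigma^{1/2}$, where $\Sigma=(M+M^T)/2$ is positive
definite and $K$ is Hermitian with $\|K\|\le2(n+1)$. Therefore
\[
p_S(t)=\frac{\det(I+iK+tV)}{\det(I+iK)},\qquad
V=\Sigma^{-1/2}\operatorname{diag}(d_jd_j'y_j)\Sigma^{-1/2}.
\]
Since $K+V$ is Hermitian, $\|K+V\|\le|\det(I+iK+iV)|\le CT$. So $\|V\|\le CT$
and $p_S=O(1)$.

{\em Case 2: $A[S]$ has a cut.} By Lemma \ref{lem-simple} there is a split with
$|X|,|Y|\ge2$ and $Y$ simple. By continuity we may assume that
$G=(A[S]+a)^{-1}$ has no zero entry. By (\ref{5.2}), $a$ is then regular for
$X$ and for $Y$. By Lemma \ref{lem-ridge} and induction, $p_X$ and $p_Y$ are
$O(1)$. The function
\[
q_X(t)=p_X(t)f_X(a+ty)/f_X(a)
\]
is a polynomial of degree less than $n$. By Lemma \ref{lem-slack}(a) it is
$O(1)$ on the segment $[-i,i]$, so $q_X=O(1)$. The same holds for $q_Y$. With
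$\ga=1-f_X(a)f_Y(a)\in(0,1)$, (\ref{5.2}) reads
\begin{equation}\label{7.4}
\ga\,p_S=p_Xp_Y-(1-\ga)q_Xq_Y .
\end{equation}
This finishes the proof if $\ga\ge1/2$. Assume that $\ga<1/2$.

We first move to the boundary of $\Om_S$. Take $k\in Y$ and put
$a'=a-e_k/G_{kk}$, so that $P_S(a')=0$. We have
$G_{kk}=((A[Y]+a)^{-1})_{kk}+f_Xr_kl_k/\ga$ and the last term is positive. So
$P_Y>0$ on the segment from $a$ to $a'$. Thus $a'|_Y\in\Om_Y$ and
$f_X(a)f_Y(a')=1$. Column $k$ of $G$ is a null vector of $A[S]+a'$, so its
restriction to $Y$ is a multiple of $r_Y(a')$. Hence $r_Y(a')$ has no zero
entry. Nor has $l_Y(a')$, by the same argument for row $k$. So $a'$ is regular
for $Y$.

Put $w=1-f_X(a+iy)/f_X(a)$ and $w'=1-f_Y(a+iy)/f_Y(a')$. By (\ref{5.2}) and
Lemma \ref{lem-ridge},
\[
|w+w'-ww'|=\frac{\ga\,|p_S(i)|}{|p_X(i)p_Y(i)|}\le\ga T .
\]
By Lemma \ref{lem-disc}, $\re w\ge c_X(a)|w|^2\ge0$ and
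$\re w'\ge c_Y(a')|w'|^2\ge0$. If $ww'\ne0$, Lemma \ref{lem-slack}(b) gives
$\re(1/w+1/w'-1)\ge\delta$. So in all cases $\delta|ww'|\le\ga T$. It follows
in turn that $w+w'$, $\re w$ and $w^2$ are $O(\ga)$. Let $\eta$ be the
imaginary part of $w$. Since $f_Y(a)=(1-\ga)f_Y(a')$, we have shown that
\begin{equation}\label{7.5}
\frac{f_X(a+iy)}{f_X(a)}=1-i\eta+O(\ga),\quad
\frac{f_Y(a+iy)}{f_Y(a)}=1+i\eta+O(\ga),\quad \eta^2=O(\ga).
\end{equation}

Now we replace the whole side $Y$ by the single index $k$. On $X\cup\{k\}$,
keep the coordinates of $a$ and $y$ that lie in $X$, and choose new $k$-th
coordinates with $B_k=u_kv_k/f_Y(a)$ and $y_k=-\eta B_k$. By Lemma
\ref{lem-split} the new point lies in $\Om_{X\cup\{k\}}$. Its polynomial
$\wh p$ satisfies
\[
\ga\,\wh p(t)=(1-\eta t)p_X(t)-(1-\ga)q_X(t).
\]
By (\ref{7.5}), $\wh p(i)=O(1)$. Since $|X|+1<|S|$, induction gives
$\wh p=O(1)$. Thus $q_X=(1-\eta t)p_X+O(\ga)$. Replacing $X$ by a single index
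in the same way, we get $q_Y=(1+\eta t)p_Y+O(\ga)$. Now (\ref{7.4}) gives
$\ga p_S=\eta^2t^2p_Xp_Y+O(\ga)=O(\ga)$.
\end{proof}

\section{Proof of Theorem \ref{theo-2}}\label{sec-8}

Write $p(t)=p_{[n]}(t)=\prod_{j=1}^n(1+t\la_j)$, where the $\la_j$ are complex.
Let $H(a)$ be the Hessian of $-\log P_{[n]}$, and put
\[
\|y\|_a^2=y^TH(a)y=\sum_j\la_j^2=p'(0)^2-p''(0).
\]
This is nonnegative, since
$0\le\log|p(is)|=s^2\sum\la_j^2/2+O(s^3)$ for real $s$.

\begin{lemma}\label{lem-uniform}
The following hold uniformly in $a\in\Om_{[n]}$ and $y\in\R^n$.

(a) $\max_j|\la_j|\le C\|y\|_a$. Moreover $H(a)$ is positive definite.

(b) $\|y\|_a\le C|p(i)|^N$.

(c) For each $\eta>0$ there is $m>1$ such that $\|y\|_a\ge\eta$ implies
$|p(i)|\ge m$.
\end{lemma}

\begin{proof}
(a) The argument is of the type used for Marcinkiewicz's theorem; compare
\cite{MS}. Scale $y$ so that $\max|\la_j|=1$. Then $a+ty\in\Om_{[n]}$ for
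$-1<t<1$. So $|p(z)|\ge p(\re z)$ for $|z|<1$, by Lemma \ref{lem-ridge}. If
the inequality in (a) fails, a limit of such polynomials has the same
property, is not constant, and has $\sum\la_j^2=0$. Then
$\log p(z)=\ell_1z+\ell_kz^k+O(z^{k+1})$ with real coefficients, $k\ge3$ and
$\ell_k\ne0$. Hence $\ell_k(\cos k\phi-\cos^k\phi)\ge0$ for all $\phi$. But the
bracket is negative at $\pi/k$ and positive at $2\pi/k$.

If $\|y\|_a=0$, it follows that $p=1$. Then $y=0$, since otherwise the
coefficient of $t^{|R|}$, where $R$ is the support of $y$, is
$\prod_{j\in R}y_j\cdot P_{R^c}(a)/P_{[n]}(a)\neq0$.

(b) This follows from Proposition \ref{prop-growth}.

(c) It suffices to show that, along any sequence of pairs $(a,y)$ with
$|p_S(i)|\to1$, we have $p_S\to1$ coefficientwise. Let $S=X\cup\{k\}$ and use
induction. In Lemma \ref{lem-ridge} we have $\omega\to0$ and $|p_X(i)|\to1$, so
$p_X\to1$. Choose numbers $\vartheta>|\omega|$ with $\vartheta\to0$. Lower
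$a_k$ until $P_S$ has been multiplied by $\vartheta$. The new point is in
$\Om_S$, and its polynomial $\wh p$ satisfies
\[
p_S=(1-\vartheta)p_X+\vartheta\,\wh p,\qquad
\wh p(i)=p_X(i)(1+\omega/\vartheta).
\]
By Proposition \ref{prop-growth}, $\wh p$ stays bounded. So $p_S\to1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theo-2}]
(i) implies (ii). We may assume that $\Ga$ is irreducible. Choose $\ka$ as in
Section \ref{sec-5} with all $\ka_j<\ep$. By Lemma \ref{lem-kappa} it suffices
to show that $A^{-1}=\Ga+\ka$ is a $\bb$-kernel for large $\bb$.

By Lemma \ref{lem-ridge}, $F=P_{[n]}^{-\bb}$ extends holomorphically to the
convex tube $\Om_{[n]}+i\R^n$. Let $\bb\ge\bb_0=(n+1)N$. By Lemma
\ref{lem-uniform}, $F(a+iy)=O(|y|^{-n-1})$, locally uniformly in $a$. So
\[
g(x)=(2\pi)^{-n}\int_{\R^n}e^{(a+iy)\cdot x}F(a+iy)\,dy
\]
is real and continuous, and by Cauchy's theorem it does not depend on
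$a\in\Om_{[n]}$. Substituting $y=H(a)^{-1/2}\xi$, so that $\|y\|_a=|\xi|$, we
get
\begin{equation}\label{8.1}
g(x)=\frac{e^{a\cdot x}F(a)}{(2\pi)^n\sqrt{\det H(a)}}\,J,\qquad
J=\int_{\R^n}e^{iy\cdot x}\,\frac{F(a+iy)}{F(a)}\,d\xi .
\end{equation}
The last integrand has modulus $|p(i)|^{-\bb}$, and
$\int|p(i)|^{-\bb_0}d\xi\le C$ by Lemmas \ref{lem-ridge} and
\ref{lem-uniform}(b).

If some $x_j<0$, take $a=te_j$ and let $t\to\infty$. Since $\det H(te_j)$ is a
positive rational function of $t$, (\ref{8.1}) shows that $g(x)=0$.

Suppose all $x_j>0$. On $\Om_{[n]}$ we have $a_j>-A_{jj}$. So the function
$a\cdot x-\bb\log P_{[n]}(a)$ tends to $+\infty$ both at the boundary of
$\Om_{[n]}$ and at infinity. Let $a$ be a minimum point. Then
$y\cdot x=\bb\sum\la_j$. By Lemma \ref{lem-uniform}(a) there is a constant
$\eta>0$ such that for $|\xi|\le\eta$ the integrand of $J$ is
\[
\exp\Big(-\bb\sum_j\big(\log(1+i\la_j)-i\la_j\big)\Big)
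=\exp\big(-\bb|\xi|^2/2+\bb\,\mathcal E\big),
\]
where $|\mathcal E|\le C|\xi|^3\le|\xi|^2/4$. After scaling $\xi$ by
$\sqrt\bb$, dominated convergence shows that this ball contributes
$(2\pi/\bb)^{n/2}(1+o(1))$ as $\bb\to\infty$, uniformly in $x$. By Lemma
\ref{lem-uniform}(c) the rest of $\R^n$ contributes at most $Cm^{\bb_0-\bb}$.
Hence $g(x)>0$ once $\bb$ exceeds a bound that does not depend on $x$.

For such $\bb$, $g$ is nonnegative and supported in $\R^n_+$. The function
$e^{-a\cdot x}g(x)$ is a nonnegative Fourier transform of a continuous
integrable function, so it is integrable. Fourier inversion gives
$F(a)=\int e^{-a\cdot x}g(x)\,dx$. Thus $g/F(0)$ is the density of a
$\bb$-permanental vector with kernel $A^{-1}$.

It is clear that (ii) implies (iii).

(iii) implies (i). Let the kernels $\Ga_k$ converge to $\Ga$. The principal
minors of $\Ga$ are nonnegative, so $P_\Ga>0$ on $\R^n_+$. Take two closed
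balls in $\Om(\Ga)$ and join them to $0$ by paths in $\Om(\Ga)$. For large
$k$, $P_{\Ga_k}>0$ on the balls and paths. So the balls lie in $\Om(\Ga_k)$,
and by Lemma \ref{lem-domain} so does their convex hull. Hence $P_\Ga\ge0$ on
the hull. Being affine in each variable, $P_\Ga$ is harmonic. By the minimum
principle it is positive in the interior of the hull. So the segment between
the centers of the balls lies in $\Om(\Ga)$.
\end{proof}

\begin{example}
In view of Theorem \ref{theo-1} and Example \ref{ex-1}, one might expect that
joining symmetric matrices and $M$-matrices along cuts always gives a kernel.
Convexity shows that this is not so. Let $W$ be the $3\times3$ matrix with
zero diagonal and all other entries $1$. In $3\times3$ blocks, let
\[
\Ga^{-1}=\begin{pmatrix}2I&-I&0&0\\0&2I&-I&0\\0&0&2I&-I\\W&0&0&2I\end{pmatrix}.
\]
Each vertex of the symmetric triangle $W$ has been replaced by a directed path
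of four vertices, and each path is a cut. Up to a positive constant,
$P=\zeta_1\zeta_2\zeta_3-\zeta_1-\zeta_2-\zeta_3+2$, where $\zeta_k$ is the
product of the $2+\al_j$ along the $k$-th path. So $P>0$ on $\R^{12}_+$. Put
$2+\al_j=s$ on the first path and $2+\al_j=t$ on the other two. The polynomial
becomes $(t^4-1)(s^4(t^4+1)-2)$. For $t>1$, $\Om$ contains the region above
the graph of $s=h(t)=(2/(1+t^4))^{1/4}$, but not the graph itself. Since
$h''(1)=-1/4$, $\Om$ is not convex, and $\Ga$ is not a kernel.
\end{example}

\end{document}
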